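# A short proof of the Gowers norm decomposition for automatic sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byszewski, Konieczny and Müllner proved that every automatic sequence is the sum of a structured sequence and a sequence whose Gowers norms of all orders decay polynomially. We give a short, elementary and self-contained proof of this theorem. We also recover its refinement for strongly connected, prolongable automata, and the Gowers uniformity of automatic sequences orthogonal to periodic ones. The structured part is an explicit average in a finite monoid. The main algebraic step follows from the pigeonhole principle, and the power saving comes from exchanging blocks of digits.

## 1 Introduction

A sequence is automatic if a finite automaton can compute its $n$-th term from the digits of $n$. Although such sequences have very low complexity, many of them pass demanding tests of pseudorandomness. (The definitions are recalled in Sections 2 and 3.)

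An early result of this kind is Gelfond's theorem [6] on sums of digits in arithmetic progressions. For the uniformity norms of Gowers [7], polynomial decay was proved by Konieczny [11] for the Thue–Morse and Rudin–Shapiro sequences, and $q$-multiplicative sequences were studied by Fan and Konieczny [5]. Eisner and Konieczny [4] treated correlations of automatic sequences with polynomial phases. The general case was settled by Byszewski, Konieczny and Müllner [3]. Theorems A, B and C below are theirs, and our contribution is the proof.

Following [3], we call a bounded sequence $a\colon\mathbb N_0\to\mathbb C$ *highly Gowers uniform* if for every $d\ge1$ there is $c_d>0$ with
$$\|a\|_{U^d[N]}\ll_d N^{-c_d}.$$
We call $a$ *orthogonal to periodic sequences* if $\sum_{n<N}a(n)b(n)=o(N)$ for every periodic $b\colon\mathbb N_0\to\mathbb C$.

**Theorem A.** *Every automatic sequence that is orthogonal to periodic sequences is highly Gowers uniform.*

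Without orthogonality, one must first remove a structured part. A $k$-automatic sequence is *strongly structured* if it has the form $\Phi(a_{\rm per}(n),a_{\rm fs}(n))$. Here $\Phi$ is any map, $a_{\rm per}$ is periodic with period coprime to $k$, and $a_{\rm fs}$ is $k$-automatic and forwards synchronising. A sequence is *rationally almost periodic* if, for each $\varepsilon>0$, it agrees with a periodic sequence outside a set of upper density less than $\varepsilon$.

**Theorem B.** *If $a\colon\mathbb N_0\to\mathbb C$ is produced by a strongly connected, prolongable automaton, then $a=a_{\rm str}+a_{\rm uni}$, where $a_{\rm str}$ is strongly structured and rationally almost periodic, and $a_{\rm uni}$ is highly Gowers uniform.*

For arbitrary automata, the leading digits also matter. A $k$-automatic sequence is *weakly structured* in base $k$ if it has the form
$$\Phi\big(a_{\rm per}(n),a_{\rm fs}(n),a_{\rm bs}(n)\big),$$
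where $a_{\rm per}$ and $a_{\rm fs}$ are as above and $a_{\rm bs}$ is $k$-automatic and backwards synchronising. The following is the main theorem of [3].

**Theorem C.** *If $a\colon\mathbb N_0\to\mathbb C$ is $k_0$-automatic, then $a=a_{\rm str}+a_{\rm uni}$, where $a_{\rm str}$ is weakly structured in a base $k$ that is a power of $k_0$, and $a_{\rm uni}$ is highly Gowers uniform.*

**Remark 1.1.** The passage to a power of the base is also part of the result in [3]. We obtain $a_{\rm str}$ from a single formula, (4.3), valid for all $n$. The periodic component has period $k-1$, and each value of $a_{\rm str}$ is an average of values of $a$. In particular, if $0\le a\le1$ then $0\le a_{\rm str}\le1$.

The only earlier proof that we know of is the original one. It reduces to strongly connected automata, replaces them with the group extensions constructed by Müllner [14], and expands in irreducible representations. It then applies Frobenius–Perron theory to a recursion for operator-valued averages. The spectral gap rests on a description of certain *cube groups*, obtained through a chain of characteristic factors. We replace these steps with three observations.

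Firstly, one can work in the transition monoid of the automaton, extended to record residues modulo $k-1$. The three structured components are then the residue, the left ideal and the right ideal of a monoid element. No connectivity is needed (Sections 3 and 4).

Secondly, apart from a polynomially small proportion, the terms of the sum defining the Gowers norm of $a_{\rm uni}$ fall into families that cancel exactly. The members of a family differ in one block of digits (Section 5).

Thirdly, the blocks needed for this can be shown to exist without constructing them. Modulo the changes that can be made at one vertex of a cube alone, the label of each vertex is determined by the other labels. For the cubes with all sides equal to $1$, this is a reversible recurrence on a finite set, which forces periodicity (Section 6). This argument replaces the analysis in [3, Section 7], and it is the main simplification.

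Several ingredients come from earlier work. The change of base, the cube group $Q$, the subgroup $K$, and the strategy of proving $G_0\subset K$ are adapted from [3]. Our groups $G$ and $G_0$ play the roles of those in [14, 3]. Lemmas 3.2 and 3.3 are classical semigroup theory, in the form given to it by Green [8]. Green's relations were used to study factors of substitution shifts by Bustos-Gajardo, Kellendonk and Yassawi [2]. In the strongly connected case, Müllner and Shubin [15, Section 1.3.2] describe the structured part as an average over sets of states, building on [12]. The principle that a vertex of a cube is determined by the others in a suitable quotient is familiar from work of Host and Kra [9] and of Host, Kra and Maass [10]. The pigeonhole argument for periodicity is the one used by Morse and Hedlund [13]. None of the results of these papers is assumed below.

## 2 Gowers norms

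### 2.1 Notation

We put $[N]=\{0,1,\dots,N-1\}$. The symbol $\mathbb E$ denotes the average over a finite set, and $\mathscr C$ denotes complex conjugation. For $\omega\in\{0,1\}^d$ we put $|\omega|=\omega_1+\dots+\omega_d$, and we write $\vec0$ and $\vec1$ for the two constant vectors. Implied constants may depend on $d$ and on the automaton and sequence under consideration.

### 2.2 Basic facts and definitions

Fix $d\ge1$. A *cube* is a family $\mathbf n=(n_\omega)_{\omega\in\{0,1\}^d}$ of the form
$$n_\omega=h_0+\omega_1h_1+\dots+\omega_dh_d,\qquad h_0,\dots,h_d\in\mathbb Z.$$
We call the $n_\omega$ its *vertices* and the $h_i$ its *parameters*. Cubes form an additive group, which contains the constant families and is preserved by each reflection $\omega_i\mapsto1-\omega_i$.

Let $\Pi(N)$ be the set of cubes with all vertices in $[N]$. A cube is determined by any one vertex together with its $d$ neighbours. Also, any parameters with $0\le h_i<N/(d+1)$ give a cube in $\Pi(N)$. Hence
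$$\big(N/(d+1)\big)^{d+1}\le|\Pi(N)|\le N^{d+1}.\tag{2.1}$$
The *Gowers norm* of $f\colon\mathbb N_0\to\mathbb C$ on $[N]$ is given by
$$\|f\|_{U^d[N]}^{2^d}=\mathop{\mathbb E}_{\mathbf n\in\Pi(N)}\ \prod_{\omega\in\{0,1\}^d}\mathscr C^{|\omega|}f(n_\omega).\tag{2.2}$$

The following standard fact is needed only for Theorem A.

**Lemma 2.1.** *If $\|f\|_{U^2[N]}\to0$, then $f$ is orthogonal to periodic sequences.*

*Proof.* Periodic sequences are linear combinations of sequences $\zeta^n$ with $|\zeta|=1$. Let $C(h)=\sum_n f(n+h)\overline{f(n)}$, where the sum is over $n$ with $n,n+h\in[N]$. By the Cauchy–Schwarz inequality and (2.1),
$$\Big|\sum_{n<N}f(n)\zeta^n\Big|^4=\Big|\sum_{|h|<N}\zeta^hC(h)\Big|^2\le2N\sum_h|C(h)|^2\le2N^4\|f\|_{U^2[N]}^4.\qquad\square$$

## 3 Automatic sequences

### 3.1 Definitions

For $k\ge2$, let $\Sigma_k^*$ be the set of words over the digits $\Sigma_k=\{0,\dots,k-1\}$. A word $w$ has length $|w|$ and reversal $w^{\rm rev}$, and it represents the integer $[w]_k$. We write $(n)_k$ for the expansion of $n$ without leading zeros. We write $(n)_k^l$ for the word of length $l$ that represents $n\bmod k^l$.

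A *$k$-automaton* consists of a finite set of states $S$, an initial state $s_0$, a transition map $\delta\colon S\times\Sigma_k\to S$ and an output map $\tau$ on $S$. We extend $\delta$ to words by $\delta(s,uv)=\delta(\delta(s,u),v)$. The automaton *produces* the sequence $\tau(\delta(s_0,(n)_k))$, and such sequences are called *$k$-automatic*. The automaton is

- *prolongable* if $\delta(s_0,\mathtt0)=s_0$;
- *idempotent* if it is prolongable and $\delta(s,\mathtt{00})=\delta(s,\mathtt0)$ for all $s$;
- *strongly connected* if each state can be reached from each other state;
- *synchronising* if there is a word $w$ for which $\delta(s,w)$ is independent of $s$.

A sequence is *forwards synchronising* if a synchronising automaton produces it. It is *backwards synchronising* if it equals $\tau(\delta(s_0,(n)_k^{\rm rev}))$ for a synchronising automaton.

### 3.2 Change of base

Recall that every element of a finite monoid has a positive power that is idempotent.

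**Lemma 3.1.** *Every $k_0$-automatic sequence is produced by an idempotent $k$-automaton, for some power $k$ of $k_0$. If the given automaton is strongly connected and prolongable, the new one can be taken strongly connected.*

*Proof.* If the given automaton is not prolongable, add a new initial state that is fixed by $\mathtt0$ and has the same output and the same other transitions as $s_0$. Choose $t\ge1$ such that the map $\delta(\cdot,\mathtt0^t)$ is idempotent. Put $k=k_0^t$, and let $j\in\Sigma_k$ act as the word $(j)_{k_0}^t$. The sequence produced is unchanged, because leading zeros are ignored.

In the strongly connected, prolongable case, any two states are joined by a path through $s_0$. Inserting zeros at $s_0$ makes its length divisible by $t$. $\square$

*From now on, $a$ is a complex-valued sequence produced by a fixed idempotent $k$-automaton.*

### 3.3 The transition monoid

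For $w\in\Sigma_k^*$, put
$$\phi(w)=\big(\delta(\cdot,w),\ [w]_k\bmod(k-1)\big).$$
Since $[uv]_k\equiv[u]_k+[v]_k\pmod{k-1}$, the rule $\phi(u)\phi(v)=\phi(uv)$ makes $M=\phi(\Sigma_k^*)$ a finite monoid. It acts on $S$ on the right by $s\cdot\phi(w)=\delta(s,w)$. The second coordinate is a homomorphism $r\colon M\to\mathbb Z/(k-1)\mathbb Z$. The element $e_0=\phi(\mathtt0)$ is idempotent and fixes $s_0$.

**Lemma 3.2.** *There is an idempotent $e\in M$ with $e_0e=ee_0=e$ such that $G=eMe$ is a group with identity $e$. Moreover,*
$$exM=eM\quad\text{and}\quad Mxe=Me\qquad\text{for all }x\in M.\tag{3.1}$$

*Proof.* Among the idempotents in $e_0Me_0$, choose $e$ with $|eMe|$ minimal. Let $g\in eMe$, and let $e'$ be an idempotent power of $g$. Then $e'\in eMe\subset e_0Me_0$ and $e'Me'\subset eMe$, so minimality gives $e'Me'=eMe$. Now $e\in e'Me'$ gives $ee'=e$, while $e'\in eMe$ gives $ee'=e'$. Hence $e'=e$, and $g$ is invertible in $eMe$.

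For any $x\in M$, the invertibility of $exe$ shows that $e\in exM$ and $e\in Mxe$. This gives (3.1). $\square$

Fix such an $e$, and fix a word $z$ with $\phi(z)=e$. Appending $\mathtt0$ if necessary, we take $z$ nonempty. Since $e$ is idempotent, $r(e)=0$. Consider the subgroup
$$G_0=\{g\in G: r(g)=0\}$$
and the equivalence relation on $M$ given by
$$x\sim x'\iff r(x)=r(x'),\quad Mx=Mx'\quad\text{and}\quad xM=x'M.$$

**Lemma 3.3.** *For all $x,y\in M$, the map $g\mapsto xgy$ is a bijection from $G_0$ onto the equivalence class of $xey$.*

*Proof.* For $g\in G$ we have $g=eg=ge$, so (3.1) gives $xgyM=xeM$ and $Mxgy=Mey$. Also $r(xgy)=r(xey)+r(g)$. Thus, for $g\in G$, we have $xgy\sim xey$ if and only if $g\in G_0$.

The map is injective, because $e(xgy)e=(exe)\,g\,(eye)$ and $G$ is a group.

Finally, let $t\sim xey$. Then $t=xe\alpha=\beta ey$ for some $\alpha,\beta\in M$. Let $x'$ be the inverse of $exe$ in $G$, so that $x'xe=e$. Then
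$$t=x(x'xe)\alpha=xx't=x(x'\beta e)y.$$
The element $x'\beta e$ lies in $G$, and hence in $G_0$ by the first paragraph. $\square$

## 4 Derivation of the main theorems

### 4.1 A criterion for uniformity

Call $f\colon\mathbb N_0\to\mathbb C$ *$G_0$-balanced* if there is $F\colon M\to\mathbb C$ such that
$$f([w]_k)=F(\phi(w))\quad(w\in\Sigma_k^*),\qquad\sum_{g\in G_0}F(xgy)=0\quad(x,y\in M).\tag{4.1}$$
We deduce Theorems A, B and C from the following statement, which is proved in Sections 5 and 6.

**Theorem 4.1.** *Every $G_0$-balanced sequence is highly Gowers uniform.*

### 4.2 The decomposition

Fix $p\in M$ with $s_0\cdot p=s_0$ and $pe_0=p$. One may always take $p=e_0$, and a different choice is made only for Theorem B. Put $\xi(n)=p\,\phi((n)_k)$. Then
$$\xi([w]_k)=p\,\phi(w)\quad(w\in\Sigma_k^*),\qquad a(n)=\tau(s_0\cdot\xi(n)).\tag{4.2}$$
Define
$$\bar\tau(x)=\mathop{\mathbb E}_{t\sim x}\tau(s_0\cdot t),\qquad a_{\rm str}(n)=\bar\tau(\xi(n)),\qquad a_{\rm uni}=a-a_{\rm str}.\tag{4.3}$$
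Both sequences are produced by $k$-automata with state set $M$.

*Proof of Theorem C assuming Theorem 4.1.* Put $F(x)=\tau(s_0\cdot px)-\bar\tau(px)$. By (4.2), we have $a_{\rm uni}([w]_k)=F(\phi(w))$. By Lemma 3.3, as $g$ runs through $G_0$, the element $pxgy$ runs exactly once through an equivalence class. Hence $\sum_{g\in G_0}F(xgy)=0$. So $a_{\rm uni}$ is $G_0$-balanced, and therefore highly Gowers uniform.

By the definition of $\sim$, the value $a_{\rm str}(n)$ is a function of
$$a_{\rm per}(n)=r(\xi(n)),\qquad a_{\rm fs}(n)=M\xi(n),\qquad a_{\rm bs}(n)=\xi(n)M.$$
The first sequence is $r(p)+n\bmod(k-1)$, so it has period $k-1$.

For the second, take the automaton with states $Mx$ ($x\in M$), initial state $Mp$, transitions $I\mapsto I\phi(j)$ and the identity as output. It produces $a_{\rm fs}$. By (3.1), the word $z$ sends every state to $Me$, so $a_{\rm fs}$ is forwards synchronising.

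For the third, take the automaton with states $xM$ ($x\in M$), initial state $M$, transitions $I\mapsto\phi(j)I$ and output $I\mapsto pI$. Reading $w^{\rm rev}$ sends $I$ to $\phi(w)I$, so the output on $(n)_k^{\rm rev}$ is $a_{\rm bs}(n)$. By (3.1), the word $z^{\rm rev}$ sends every state to $eM$, so $a_{\rm bs}$ is backwards synchronising. $\square$

**Example 4.2.** After relabelling, the first example in [3] has $k=2$, states $\mathbb Z/4\mathbb Z$ and initial state $0$. The outputs at $0,1,2,3$ are $4,1,2,1$. The digit $\mathtt1$ adds $1$, and the digit $\mathtt0$ rounds down to an even residue.

Both transitions commute with adding $2$. We may therefore take $e=p=e_0$, with $G=G_0=\{\phi(\mathtt0),\phi(\mathtt{0110})\}$. Formula (4.3) averages the outputs at $s$ and $s+2$, where $s$ is the final state. Thus $a_{\rm str}(n)$ is $3$ if $(n)_2$ ends in an even number of ones, and $1$ otherwise. This agrees with [3].

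### 4.3 Strongly connected case

*Proof of Theorem B assuming Theorem 4.1.* By Lemma 3.1, we may assume that our idempotent automaton is strongly connected. Choose $x\in M$ with $s_0\cdot ex=s_0$, and take $p=exe_0$. Then $s_0\cdot p=s_0$ and $pe_0=p$, so the preceding proof applies. By (3.1), the sequence $a_{\rm bs}$ is constant, with value $eM$. Hence $a_{\rm str}$ is strongly structured.

Let $l\ge1$. If $(n)_k^l=uzv$ for some words $u,v$, then $a_{\rm fs}(n)=Me\phi(v)$ by (3.1) and (4.2). For such $n$ we therefore have
$$a_{\rm str}(n)=a_{\rm str}\big(n\bmod k^l(k-1)\big),$$
and the right side is periodic in $n$. The remaining $n$ have density at most $(1-k^{-|z|})^{\lfloor l/|z|\rfloor}$, which tends to $0$ as $l\to\infty$. So $a_{\rm str}$ is rationally almost periodic. $\square$

**Remark 4.3.** As in [3, Section 3.2], the sequence $a_{\rm str}$ in Theorem B is strongly structured in the original base $k_0$ as well. Write $k=k_0^t$, regard $z$ as a word over $\Sigma_{k_0}$, and put $z'=(z\mathtt0)^t$. In any word $uz'v$, one of the $t$ copies of $z$ is followed by a number of digits divisible by $t$. Hence $a_{\rm fs}([uz'v]_{k_0})$ is independent of $u$.

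Every $k_0^t$-automatic sequence is $k_0$-automatic [1, Chapter 6], so there are only finitely many functions $v\mapsto a_{\rm fs}([uv]_{k_0})$. They form the states of a $k_0$-automaton that produces $a_{\rm fs}$ and is synchronised by $z'$. Finally, $k-1$ is coprime to $k_0$.

### 4.4 Sequences orthogonal to periodic ones

*Proof of Theorem A assuming Theorem 4.1.* We show that $a$ itself is $G_0$-balanced, with $F(x)=\tau(s_0\cdot px)$. Let $x=\phi(u)$ and $y=\phi(v)$, and put $w=uzv$ and $n=[w]_k$. By Lemma 3.3,
$$\mathop{\mathbb E}_{g\in G_0}F(xgy)=\bar\tau(pxey)=a_{\rm str}(n),$$
so we must prove that $a_{\rm str}(n)=0$.

For $L\ge1$, consider the progression
$$P_L=\big\{m:\ nk^{L+|w|}\le m<(n+1)k^{L+|w|},\ \ m\equiv n\bmod k^{|w|}(k-1)\big\}.$$
Each $m\in P_L$ equals $[ww'w]_k$ for a word $w'$ of length $L$. Thus $\xi(m)=pxgy$ with $g=ey\phi(w')xe\in G$. Since $m\equiv n\pmod{k-1}$, we have $g\in G_0$. Lemma 3.3 now gives $a_{\rm str}(m)=a_{\rm str}(n)$.

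By the hypothesis and Lemma 2.1, the sequence $a_{\rm str}=a-a_{\rm uni}$ is orthogonal to periodic sequences. Consequently,
$$|P_L|\,a_{\rm str}(n)=\sum_{m\in P_L}a_{\rm str}(m)=o(k^L)\qquad\text{as }L\to\infty.$$
Since $|P_L|=k^L/(k-1)+O(1)$, we conclude that $a_{\rm str}(n)=0$. $\square$

## 5 Exchanging blocks of digits

### 5.1 Special columns

Fix $d\ge1$. Give each $n\in\mathbb N_0$ the *label* $\lambda(n)=e\,\phi((n)_k)\,e\in G$. Since $ee_0=e$, leading zeros have no effect:
$$\lambda([w]_k)=e\,\phi(w)\,e=\phi(zwz)\qquad(w\in\Sigma_k^*).\tag{5.1}$$
We need one fact about labels, which is proved in Section 6.

**Theorem 5.1.** *For every $g\in G_0$ there is a cube $\mathbf m^g$ with nonnegative vertices such that $\lambda(m^g_{\vec0})=g$ and $\lambda(m^g_\omega)=e$ for all $\omega\ne\vec0$.*

Fix such cubes, and choose $l$ such that $k^l$ exceeds $d$ and all their vertices. Put $B=k^{l+2|z|}$ and
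$$b^g_\omega=\big[\,z\,(m^g_\omega)_k^l\,z\,\big]_k.$$
The family $\mathbf b^g$ is the sum of $k^{|z|}\mathbf m^g$ and a constant family. Hence it is a cube, and $\mathbf b^g\in\Pi(B)$. The cubes $\mathbf b^g$, $g\in G_0$, are distinct.

For a cube $\mathbf n$ with nonnegative vertices, its *$j$-th column* is the family of $j$-th digits of its vertices in base $B$:
$$\big(\lfloor n_\omega/B^j\rfloor\bmod B\big)_{\omega\in\{0,1\}^d}.$$
A column is *special* if it equals $\mathbf b^g$ for some $g\in G_0$.

### 5.2 From cancellation to uniformity

In the next two lemmas, $J\ge0$ is an integer, $R=B^{2J}$, and $N'$ is a positive multiple of $R$. A cube in $\Pi(N')$ is *good* if it has a special column of index $j<2J$, and *bad* otherwise.

**Lemma 5.2.** *If $f$ is $G_0$-balanced, then*
$$\sum_{\mathbf n\in\Pi(N')\text{ good}}\ \prod_\omega\mathscr C^{|\omega|}f(n_\omega)=0.$$

*Proof.* Let $\mathbf n$ be good. Let $j$ be the least index of a special column, and let that column be $\mathbf b^{g'}$. For $g\in G_0$, the cube
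$$\mathbf n^g=\mathbf n+B^j(\mathbf b^g-\mathbf b^{g'})$$
has $j$-th column $\mathbf b^g$, and its other columns are those of $\mathbf n$. The quotients $\lfloor n_\omega/R\rfloor$ are unchanged, so $\mathbf n^g\in\Pi(N')$. The least index of a special column is still $j$. It follows that the families $\{\mathbf n^g:g\in G_0\}$ partition the good cubes.

Within one family, there are words $u_\omega,v_\omega$, independent of $g$, such that
$$n^g_\omega=\big[\,u_\omega\,z\,(m^g_\omega)_k^l\,z\,v_\omega\,\big]_k.$$
By (4.1) and (5.1),
$$f(n^g_\omega)=F\big(\phi(u_\omega)\,\lambda(m^g_\omega)\,\phi(v_\omega)\big).$$
For $\omega\ne\vec0$, this does not depend on $g$. For $\omega=\vec0$, it equals $F(\phi(u_{\vec0})\,g\,\phi(v_{\vec0}))$, whose sum over $g\in G_0$ vanishes by (4.1). So each family contributes $0$. $\square$

**Lemma 5.3.** *There are at most $\theta^J(N')^{d+1}$ bad cubes, where $\theta=1-B^{-2(d+1)}$.*

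*Proof.* Let $\beta_0,\dots,\beta_d\in[B]$ be the parameters of $\mathbf b^e$, reduced modulo $B$. Consider a cube $\mathbf n\in\Pi(N')$ with parameters $h_0,\dots,h_d$, and an odd index $j<2J$. Suppose that, for every $i$, the base-$B$ digits of $h_i\bmod R$ in positions $j$ and $j-1$ are $\beta_i$ and $0$ respectively. Then
$$h_i\equiv\beta_iB^j+t_i\pmod{B^{j+1}},\qquad0\le t_i<B^{j-1}.$$
Adding these congruences, we obtain for every $\omega$
$$n_\omega\equiv b^e_\omega B^j+t_\omega\pmod{B^{j+1}},\qquad0\le t_\omega<(d+1)B^{j-1}\le B^j.$$
So the $j$-th column of $\mathbf n$ is $\mathbf b^e$, and $\mathbf n$ is good.

The parameters of a bad cube therefore avoid one of the $B^{2(d+1)}$ digit patterns in each of $J$ disjoint pairs of positions. Hence its parameter vector lies in one of at most $\theta^JR^{d+1}$ residue classes modulo $R$. Each class gives at most $(N'/R)^{d+1}$ cubes in $\Pi(N')$, since it fixes the residues of the $d+1$ vertices $h_0,h_0+h_1,\dots,h_0+h_d$. $\square$

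*Proof of Theorem 4.1 assuming Theorem 5.1.* Let $f$ be $G_0$-balanced. It takes finitely many values, so it is bounded. Given $N\ge1$, put
$$J=\lfloor\tfrac14\log_BN\rfloor,\qquad R=B^{2J}\le N^{1/2},\qquad N'=R\lfloor N/R\rfloor.$$
A cube in $\Pi(N)\setminus\Pi(N')$ has a vertex in the interval $[N',N)$, so there are at most $2^dRN^d$ such cubes. Combining this with Lemmas 5.2 and 5.3 and with (2.1), we get
$$\|f\|_{U^d[N]}^{2^d}\ll\frac RN+\theta^J\ll N^{-1/2}+N^{-\gamma},\qquad\gamma=\tfrac14\log_B(1/\theta)>0.$$
Since $d$ was arbitrary, $f$ is highly Gowers uniform. $\square$

## 6 Cube groups

### 6.1 Completing a cube

It remains to prove Theorem 5.1. We keep $d\ge1$ fixed and put
$$Q=\big\{(\lambda(n_\omega))_\omega:\ \mathbf n\text{ is a cube with nonnegative vertices}\big\}\subset G^{\{0,1\}^d}.$$

**Lemma 6.1.** *The set $Q$ is a subgroup of $G^{\{0,1\}^d}$.*

*Proof.* Let $\mathbf m$ and $\mathbf n$ be cubes with nonnegative vertices, and choose $L$ with $n_\omega<k^L$ for all $\omega$. The integers
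$$\big[(m_\omega)_k\,z\,(n_\omega)_k^L\big]_k=k^{L+|z|}m_\omega+k^L[z]_k+n_\omega$$
form a cube. By (5.1), their labels are $\lambda(m_\omega)\lambda(n_\omega)$. Thus $Q$ is a nonempty subset of a finite group and is closed under multiplication. $\square$

For $g\in G$ and $\sigma\in\{0,1\}^d$, let $\mathbf c_\sigma(g)$ be the family with entry $g$ at $\sigma$ and $e$ elsewhere. Consider the subgroup
$$K=\{g\in G:\mathbf c_\sigma(g)\in Q\}.$$
It does not depend on $\sigma$, because the reflections preserve $Q$ and generate a group acting transitively on $\{0,1\}^d$. Theorem 5.1 says precisely that $G_0\subset K$.

**Lemma 6.2.** *Let $\mathbf g,\mathbf g'\in Q$ and $\sigma\in\{0,1\}^d$. If $g_\omega K=g'_\omega K$ for all $\omega\ne\sigma$, then $g_\sigma K=g'_\sigma K$.*

*Proof.* Put $\mathbf h=\mathbf g^{-1}\mathbf g'\in Q$. For $\omega\ne\sigma$ we have $h_\omega\in K$, so $\mathbf c_\omega(h_\omega)\in Q$. Hence
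$$\mathbf c_\sigma(h_\sigma)=\mathbf h\prod_{\omega\ne\sigma}\mathbf c_\omega(h_\omega)^{-1}\in Q,$$
which means that $h_\sigma\in K$. $\square$

### 6.2 Periodicity

Write $\bar\lambda(n)$ for the coset $\lambda(n)K$.

**Lemma 6.3.** *The sequence $\bar\lambda$ is periodic.*

*Proof.* Put $W_n=(\bar\lambda(n),\dots,\bar\lambda(n+d-1))$. For $m,n\ge0$, apply Lemma 6.2 to the labels of the cubes $(m+|\omega|)_\omega$ and $(n+|\omega|)_\omega$. Taking $\sigma=\vec1$ shows that $W_m=W_n$ implies $W_{m+1}=W_{n+1}$. Taking $\sigma=\vec0$ gives the converse.

The $W_n$ lie in a finite set, so $W_{n+q}=W_n$ for some $n\ge0$ and $q\ge1$. By the two implications, this equality holds for all $n\ge0$. $\square$

*Proof of Theorem 5.1.* Let $q\ge1$ be a period of $\bar\lambda$, and choose $L\ge1$ with $k^{L-1}\ge q$. For $0\le n<q$, the expansions of $k^{L+1}+n$ and $k^L+n$ are $\mathtt{100}\,(n)_k^{L-1}$ and $\mathtt{10}\,(n)_k^{L-1}$. Since $e_0^2=e_0$, we get
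$$\bar\lambda(k^{L+1}+n)=\bar\lambda(k^L+n).\tag{6.1}$$
By periodicity, (6.1) holds for all $n\ge0$. Since $e_0e=e$, we also have $\lambda(kn)=\lambda(n)$ for all $n$. Substituting $n=k^Lm$ in (6.1) therefore gives
$$\bar\lambda(m+k)=\bar\lambda(m+1)\qquad(m\ge0).$$
In other words, $\bar\lambda$ has period $k-1$ on the positive integers.

Now let $g\in G_0$. Write $g=\phi(w)$ and $n=[w]_k$. Then $\lambda(n)=ege=g$, and $k-1$ divides $n$ because $r(g)=0$. Hence
$$gK=\bar\lambda(n)=\bar\lambda(n+q)=\bar\lambda(q)=\bar\lambda(0)=K,$$
and so $g\in K$. $\square$

This proves Theorem 4.1, and with it Theorems A, B and C.

## References

[1] J.-P. Allouche and J. Shallit, *Automatic Sequences: Theory, Applications, Generalizations*, Cambridge University Press, 2003.

[2] A. Bustos-Gajardo, J. Kellendonk and R. Yassawi, *Almost automorphic and bijective factors of substitution shifts*, arXiv:2307.01787.

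[3] J. Byszewski, J. Konieczny and C. Müllner, *Gowers norms for automatic sequences*, Discrete Analysis 2023:4, 62 pp.; arXiv:2002.09509.

[4] T. Eisner and J. Konieczny, *Automatic sequences as good weights for ergodic theorems*, arXiv:1710.08643.

[5] A. Fan and J. Konieczny, *On uniformity of $q$-multiplicative sequences*, arXiv:1806.04267.

[6] A. O. Gelfond, *Sur les nombres qui ont des propriétés additives et multiplicatives données*, Acta Arith. 13 (1968), 259–265.

[7] W. T. Gowers, *A new proof of Szemerédi's theorem*, Geom. Funct. Anal. 11 (2001), 465–588.

[8] J. A. Green, *On the structure of semigroups*, Ann. of Math. 54 (1951), 163–172.

[9] B. Host and B. Kra, *Parallelepipeds, nilpotent groups and Gowers norms*, Bull. Soc. Math. France 136 (2008), 405–437.

[10] B. Host, B. Kra and A. Maass, *Nilsequences and a structure theorem for topological dynamical systems*, Adv. Math. 224 (2010), 103–129.

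[11] J. Konieczny, *Gowers norms for the Thue–Morse and Rudin–Shapiro sequences*, Ann. Inst. Fourier 69 (2019), 1897–1913.

[12] M. Lemańczyk and C. Müllner, *Automatic sequences are orthogonal to aperiodic multiplicative functions*, arXiv:1811.00594.

[13] M. Morse and G. A. Hedlund, *Symbolic dynamics*, Amer. J. Math. 60 (1938), 815–866.

[14] C. Müllner, *Automatic sequences fulfill the Sarnak conjecture*, Duke Math. J. 166 (2017), 3219–3290.

[15] C. Müllner and A. Shubin, *Prime numbers in several bases*, arXiv:2612.37592.
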